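\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Fr}{\mathrm{Fr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Instability of small symplectic balls in four-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

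\begin{document}

\begin{abstract}
We study the space of symplectic embeddings of a ball in a four-torus with an integral linear symplectic form, using a version of Kronheimer's invariant for families of balls. We prove that this space has infinite-dimensional rational homology for arbitrarily small capacities, so that it never stabilises to the frame bundle. More generally, we prove that there is no interval of capacities on which its homotopy type is stable, and deduce that for a residual set of capacities it has infinite-dimensional homology in arbitrarily high degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic $4$-manifold, and let $B(\lambda)=\{z\in\C^2:\pi|z|^2\le\lambda\}$ be the ball of capacity $\lambda$. Once it is known that $B(\lambda)$ embeds in $X$, one would like to know the topology of the \textit{space of symplectic embeddings}
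\[
\cE_\lambda=\cE_\lambda(X,\omega):=\{\iota:B(\lambda)\hookrightarrow X\ :\ \iota^*\omega=\omega_{\mathrm{std}}\},
\]
and how it changes under the restriction maps $\cE_\lambda\to\cE_\mu$, $\mu<\lambda$.

Almost everything known about this concerns manifolds with $b^+=1$. There McDuff \cite{McD} used inflation to prove connectedness results, and for various rational surfaces the homotopy type has been computed by Lalonde--Pinsonnault \cite{LP}, Pinsonnault \cite{Pin} and Anjos--K\k{e}dra--Pinsonnault \cite{AKP1}; see also \cite{ALLP,AKP2}. In this article we consider the tori
\begin{equation}\label{torus}
X=\R^4/\Z^4,\qquad \omega=dx_1\wedge dy_1+k\,dx_2\wedge dy_2\qquad(k=1,2,\ldots).
\end{equation}
The case $k=1$ is the standard torus. Up to scale, (\ref{torus}) lists all linear symplectic forms with rational cohomology class. By Latschev--McDuff--Schlenk \cite{LMS}, $\cE_\lambda$ is non-empty exactly when $\lambda<\sqrt{2k}$.

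\subsection{Small balls}

Taking the derivative at the centre gives a map from $\cE_\lambda$ to the symplectic frame bundle $\Fr(X,\omega)$. Any compact family of balls can be linearised after shrinking it enough, so this map becomes a weak homotopy equivalence in the limit $\lambda\to0$. In the computations for one ball in $\C P^2$ and in rational ruled surfaces \cite{LP,Pin}, the limit is reached at a positive capacity, and the homotopy type changes at finitely many capacities at most. The \textit{stability problem} asks whether this behaviour is general.

Some hypothesis on $[\omega]$ should be expected. For sufficiently irrational K\"ahler forms on the torus, Smirnov \cite{Smi} used elliptic curves of very small area to show that the one-point blow-up has infinitely generated smoothly trivial symplectic mapping class group. When $[\omega]$ is integral, every closed pseudo-holomorphic curve in $X$ has area at least $1$, and this source of instability disappears.

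\begin{question}\label{question:stability}
Let $(X,\omega)$ be a closed symplectic $4$-manifold with $[\omega]$ integral.
\begin{enumerate}
\item Is $\cE_\lambda\to\Fr(X,\omega)$ a weak homotopy equivalence for all sufficiently small $\lambda$?
\item Is there a discrete set of capacities such that $\cE_\lambda\to\cE_\mu$ is a weak homotopy equivalence whenever $[\mu,\lambda]$ avoids it?
\end{enumerate}
\end{question}

To our knowledge no counterexample to either part was known. We show that both fail for the standard torus. The first result concerns part (1).

\begin{thm}\label{theorem:small}
Let $(X,\omega)$ be one of the tori (\ref{torus}). Let $g\ge2$, $\lambda=1/(2g-1)$ and $0<\mu<\lambda$. Then there are infinitely many maps
\[
S^{2g-1}\to\cE_\lambda
\]
which become null-homotopic in $\cE_\mu$, and whose homology classes are linearly independent in $H_{2g-1}(\cE_\lambda;\Q)$.
\end{thm}

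The frame bundle of $X$ is homotopy equivalent to $X\times U(2)$, so its homology is finite-dimensional. Thus \textit{there are arbitrarily small $\lambda$ for which $\cE_\lambda$ is not weakly equivalent to the frame bundle}, or to any finite complex.

The reason is as follows. Suppose that a curve is holomorphic for an almost complex structure which is standard on a ball of capacity $\lambda$, and has multiplicity $\ell$ at the centre. Then its area exceeds $\ell\lambda$. A small ball therefore excludes curves of area $1$ with a point of high multiplicity. We will see that the tori (\ref{torus}) contain such curves for every odd $\ell$. The spheres in Theorem \ref{theorem:small} link the locus where these curves appear.

\subsection{Critical capacities}

Call a pair of positive integers $(a,\ell)$ \textit{admissible} if
\begin{equation}\label{admissible}
\ell=2g-1\ge3,\qquad \gcd(a,\ell)=1,\qquad a^2<2k(\ell^2-1).
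\end{equation}
The ratios $a/\ell$ are dense in $(0,\sqrt{2k})$, even if we require $\ell$ to exceed a given bound. The next result says that the homotopy type changes at each of them.

\begin{thm}\label{theorem:critical}
Let $(X,\omega)$ be one of the tori (\ref{torus}). Let $(a,\ell)$ be admissible, $\lambda=a/\ell$, and $\lambda-\ell^{-2}<\mu<\lambda$. Then the relative rational homology of the restriction map $\cE_\lambda\to\cE_\mu$ is infinite-dimensional in degree $2g=\ell+1$.
\end{thm}

In particular, there is no open subinterval of $(0,\sqrt{2k})$ on which all restriction maps are weak equivalences. This answers Question \ref{question:stability}(2). A Baire category argument then gives:

\begin{corollary}\label{corollary:generic}
For each of the tori (\ref{torus}) there is a residual set of $\lambda\in(0,\sqrt{2k})$ for which $H_j(\cE_\lambda;\Q)$ is infinite-dimensional for infinitely many $j$.
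\end{corollary}

\subsection{Outline and comments}

The strategy is taken from the work of Mu\~noz-Ech\'aniz \cite{ME} on Dehn--Seidel twists. There, Kronheimer's invariants \cite{Kr} of a loop of symplectic forms are treated as linking numbers with discriminant loci, one for each suitable cohomology class of non-positive area. They are evaluated on loops supported near a sphere, and a diagonal matrix of values yields infinite generation. We follow the same plan with families of balls in place of loops of forms, and with discriminants of arbitrarily high codimension.

\S\ref{section:curves} constructs the families. We first find a curve of genus $g$ and square $-1$ in the blow-up of $X$. The dimension count which produces it is of the kind used by Steffens \cite{St} and Bauer--Szemberg \cite{Ba} to bound Seshadri constants. Its area can be small because the complex structure is only tamed by $\omega$; the usefulness of tamed complex structures for ball embeddings was shown in \cite{LMS,EV}. We then shrink the curve by the inflation of Li--Usher \cite{LU}, and deform it away by a local construction (Proposition \ref{proposition:deformation}). Related deformations appear in \cite{Kr} and, for genus one, in the work of Shevchishin--Smirnov \cite{SS} and Smirnov \cite{Smi}.

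\S\ref{section:invariant} defines the linking numbers and evaluates them. We count pseudo-holomorphic curves rather than monopoles, as Buse \cite{Bu} and L\^e--Ono \cite{LO} did for families of symplectic forms. Integrality of $[\omega]$ excludes multiple covers, so no virtual techniques are needed.

\S\ref{section:infinite} proves Theorems \ref{theorem:small}--\ref{theorem:critical} and Corollary \ref{corollary:generic}.

Our results do not decide whether $\cE_\lambda$ is connected, and they do not cover every capacity. In particular, we leave open the following

\begin{question}
For the standard torus, is there any $\lambda$ for which $\cE_\lambda\to\Fr(X,\omega)$ is a weak homotopy equivalence?
\end{question}

\section{Negative curves and their linking disks}\label{section:curves}

The goal of this section is to attach a $2g$-dimensional disk of ball embeddings to each of infinitely many homology classes (Definition \ref{definition:disk}).

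\subsection{Notation and conventions}

From now on $(X,\omega)$ is one of the tori (\ref{torus}). We identify $H_2$ with $H^2$ by Poincar\'e duality, and classes on $X$ with constant-coefficient forms. Thus $\omega^2=2k$.

\begin{itemize}
\item For an interval $\cI\subset(0,\infty)$, let $\cE_\cI$ be the space of pairs $(\nu,\iota)$ with $\nu\in\cI$ and $\iota\in\cE_\nu$. It is given the $C^\infty$ topology by rescaling the domains. Restriction is a deformation retraction of $\cE_{[\mu,\lambda]}$ onto $\cE_\mu$. So the relative homology in Theorem \ref{theorem:critical} is that of the pair $(\cE_{[\mu,\lambda]},\cE_\lambda)$.

\item Families of embeddings parametrised by compact manifolds are taken to be smooth, as can be arranged by a small homotopy. Such a family extends to slightly larger balls, and the extension is unique up to isotopy after shrinking. Blowing up \cite[\S7.1]{MS1} then gives a smooth bundle of symplectic $4$-manifolds.

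\item The blow-up of a ball of capacity $\nu$ comes with a \textit{marking} $H_2=H_2(X)\oplus\Z E$, where $E$ is the exceptional class. Its first Chern class is $-E$, and its symplectic class is
\[
w_\nu:=\omega-\nu E .
\]

\item We fix an admissible pair $(a,\ell)$, and put
\[
\lambda=a/\ell,\qquad \ell=2g-1,\qquad n=(\ell^2-1)/2=2g(g-1).
\]
Let $\cL$ be the set of primitive $L\in H^2(X;\Z)$ with $L^2=2n$ and $L\cdot\omega=a$. For $L\in\cL$ let $e_L=L-\ell E$. Then
\begin{equation}\label{numerics}
e_L^2=-1,\qquad c_1\cdot e_L=-\ell,\qquad w_\nu\cdot e_L=\ell(\lambda-\nu).
\end{equation}
\end{itemize}

The set $\cL$ is infinite, since it contains
\begin{equation}\label{Lj}
L_j=a\,dx_2\wedge dy_2+(dx_1+j\,dy_1)\wedge dx_2-n\,dy_1\wedge dy_2\qquad(j\in\Z).
\end{equation}
The shear $x_1\mapsto x_1+y_1$ is a symplectomorphism $\varphi$ of $X$ with $\varphi^*L_j=L_{j+1}$.

Let $\tX$ be the smooth manifold $X\#\overline{\C P}{}^2$, with its marking. Call a symplectic form on $\tX$ \textit{standard} if it is joined to a marked blow-up of $(X,\omega)$ by a path of symplectic forms whose classes are all of the form $w_\nu$, $\nu>0$.

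\begin{lemma}\label{lemma:blowdown}
\begin{enumerate}
\item If $J$ is tamed by a standard form, then there is a unique $J$-holomorphic sphere $E_J$ in the class $E$. It is embedded and regular.
\item Let $\Omega_b$ be a smooth family of standard forms parametrised by a closed disk, with $[\Omega_b]=w_{\nu(b)}$. Then there is a smooth family $\iota_b\in\cE_{\nu(b)}$ whose blow-up is isomorphic to $(\tX,\Omega_b)$, as a family of marked symplectic manifolds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The genus zero Gromov--Witten invariant of $E$ is $1$, by deformation invariance. So $E$ is represented by a stable $J$-holomorphic map of genus zero. Since $X$ is aspherical, each non-constant component represents a multiple of $E$, and the multiple is positive by area. Hence there is just one component, and it is simple. It is embedded by adjunction, unique by positivity of intersections, and regular by automatic transversality \cite[Chapter 2]{We}.

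(2) Choose a path from a blow-up of $(X,\omega)$ to the form at the centre of the disk, as in the definition of a standard form. Choose tamed almost complex structures over the path and the disk, starting with one for which the exceptional divisor is holomorphic. By (1) we obtain a smooth family of exceptional spheres. The parameter space is contractible, so we can choose standard neighbourhoods of these spheres in a family and blow them down.

The result is a family of closed symplectic manifolds, each with an embedded ball, which starts at $(X,\omega)$. Under the markings all these manifolds have symplectic class $\omega$. Moser's argument, applied along the path and then along the radii of the disk, identifies them all with $(X,\omega)$. This gives the embeddings $\iota_b$.
\end{proof}

\subsection{A curve of small area and high multiplicity}

For the rest of this section we fix $L\in\cL$ and write $e=e_L$. Decompose
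\[
\omega=\kappa+\beta,\qquad \kappa=\frac{a}{2n}L .
\]
Then $\beta\cdot L=0$, and $\beta^2=2k-a^2/2n>0$ by (\ref{admissible}).

\begin{lemma}\label{lemma:complex}
There is a linear complex structure $I$ on $X$ for which $\kappa$ is a K\"ahler form, $\beta$ is the real part of a holomorphic $2$-form, and the N\'eron--Severi group is $\Z L$.
\end{lemma}

\begin{proof}
The rational subspace $V=\langle L,\omega\rangle^\perp\subset H^2(X;\R)$ has signature $(1,3)$. Choose $\beta'\in V$ with $\beta'^2=\beta^2$ which is orthogonal to no non-zero rational vector of $V$. This excludes only countably many hyperplanes. The form $\beta+i\beta'$ has square zero and pairs positively with its conjugate. So it spans the $(2,0)$-forms of a linear complex structure $I$.

The form $L$ has type $(1,1)$ and positive square, so it is definite. After changing the sign of $\beta'$ if necessary, it is positive. Finally, a rational class orthogonal to $\beta$ lies in $\Q L\oplus V$. If it is also orthogonal to $\beta'$, then it lies in $\Q L$.
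\end{proof}

Note that $\omega$ tames $I$, because $\beta$ vanishes on complex lines. We now realise $\tX$ as the complex blow-up $\pi:\tX\to(X,I)$ at the origin, with complex structure $\tilde I$.

\begin{proposition}\label{proposition:curve}
The class $e$ is represented by a reduced irreducible curve in $(\tX,\tilde I)$.
\end{proposition}

\begin{proof}
The polarisation $L$ is primitive, so it has type $(1,n)$. Choose a basis $u_1,v_1,u_2,v_2$ of the lattice $\Lambda=\Z^4$ in which the only non-zero pairings are $L(u_1,v_1)=\pm1$ and $L(u_2,v_2)=\pm n$. Since $n$ is even,
\[
\psi(p_1u_1+q_1v_1+p_2u_2+q_2v_2)=(-1)^{p_1+q_1+p_1q_1}
\]
is a semicharacter for $L$. The Appell--Humbert line bundle $\mathcal A$ defined by $L$ and $\psi$ is symmetric and ample, with $h^0(\mathcal A)=n$ and no higher cohomology. Its sections are theta functions $\vartheta$. The involution $\vartheta(z)\mapsto\vartheta(-z)$ comes from a lift of $-1$ to $\mathcal A$ which acts on the fibre over $u/2$ by $\psi(u)$ \cite[\S\S4.6--4.7]{BL}. By the holomorphic Lefschetz formula, its trace on $H^0(\mathcal A)$ is
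\[
\frac14\sum_{u\in\Lambda/2\Lambda}\psi(u)=\frac14(4-12)=-2 .
\]
So the odd theta functions form a space of dimension $n/2+1=g(g-1)+1$.

An odd function vanishes to order at least $\ell=2g-1$ at the origin if its Taylor terms of degrees $1,3,\ldots,2g-3$ vanish. This imposes $2+4+\cdots+(2g-2)=g(g-1)$ linear conditions. Hence there is a divisor $C$ of class $L$ with multiplicity $m\ge\ell$ at the origin. It is reduced and irreducible, because $L$ generates the N\'eron--Severi group.

The proper transform of $C$ has class $L-mE$ and arithmetic genus
\[
1+\tfrac12\big(\ell^2-1-m(m-1)\big).
\]
If $m\ge\ell+1$ this is at most $1-g<0$, which is impossible. So $m=\ell$.
\end{proof}

\begin{lemma}\label{lemma:twoforms}
There are symplectic forms $\omega^0,\omega^1$ on $\tX$, numbers $t>0$ and $0<\nu_0<\lambda$, and a connected embedded surface $Z\subset\tX$ of genus $g$ and class $e$, such that:
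\begin{enumerate}
\item $(\tX,\omega^0)$ is a marked blow-up of $(X,\omega)$ of capacity $\nu_0$;
\item $[\omega^1]=w_\lambda-te$;
\item for $0\le\tau\le1$, the form $\omega^\tau=(1-\tau)\omega^0+\tau\omega^1$ is symplectic and is positive on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $\omega^0$ and $\omega^1$ so that both tame $\tilde I$.

Near the origin of $X$ write $\beta=d\gamma$ with $|\gamma|=O(|z|)$. Let $\chi$ be a cut-off function supported there and equal to $1$ near the origin. Taking $\chi$ to be a slowly varying function of $\log|z|$, we can make $|z|\,|d\chi|$ as small as we wish. Then
\[
\omega'=\omega-d(\chi\gamma)=\kappa+(1-\chi)\beta-d\chi\wedge\gamma
\]
tames $I$. So does the segment from $\omega$ to $\omega'$, and hence $\omega'$ is isotopic to $\omega$ by Moser's argument. Near the origin $\omega'$ is the flat K\"ahler form $\kappa$. The usual K\"ahler blow-up of a small round ball there gives $\omega^0$.

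Next let $t=a/(2\ell^2)$. Using $2n+1=\ell^2$ we find
\[
\kappa-\lambda E-te=\frac{a}{2\ell^2}\,e+\frac{a}{2n\ell^2}\,L .
\]
This rational class pairs with $e$ to give $t>0$, and it pairs positively with $L$ and with $E$. So it has positive square. Any irreducible curve other than the exceptional divisor and the curve of Proposition \ref{proposition:curve} pairs non-negatively with $e$ and positively with $L$. By the Nakai--Moishezon criterion, the class contains a K\"ahler form $\kappa^1$. Put $\omega^1=\kappa^1+\pi^*\beta$. This tames $\tilde I$, because $\pi^*\beta$ is the real part of a holomorphic $2$-form.

It remains to smooth the curve of Proposition \ref{proposition:curve}. Near each singular point write it as $\{f=0\}$, and replace it by $\{f=\delta\chi\}$. Here $\chi$ is a cut-off function equal to $1$ near that point, and $\delta\ne0$ is small. The resulting surface $Z$ is embedded, connected and of class $e$. It is holomorphic where $\chi$ is locally constant, and elsewhere it is $C^1$-close to the smooth part of the curve. So $\omega^0$ and $\omega^1$ are both positive on it. Its genus is $g$ by (\ref{numerics}) and the adjunction formula.
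\end{proof}

\subsection{Shrinking the curve}

We use the following model. Let $\Sigma$ be a Riemann surface of genus $g$ with an area form $\sigma$ of total area $1$. Let $N\to\Sigma$ be a Hermitian holomorphic line bundle of degree $-1$ whose Chern connection has curvature $2\pi i\sigma$. We omit pull-backs from $\Sigma$ to $N$ from the notation.

Write $\zeta$ for the tautological section of $N$ over its total space, and $D\zeta$ for its covariant derivative. Put $\rho=\pi|\zeta|^2$ and $N_\delta=\{\rho\le\delta\}$. Let $\alpha$ be the connection form on $N\setminus\Sigma$, normalised to have period $1$ around the fibres, so that $d\alpha=\sigma$. For $s\ge0$ define
\begin{equation}\label{model}
\varpi_s=\tfrac i2\,D\zeta\wedge\overline{D\zeta}+(s+\rho)\,\sigma .
\end{equation}
On $N\setminus\Sigma$ this equals $d((s+\rho)\alpha)$. For $s>0$ it is a K\"ahler form, and the zero section has area $s$. For $s=0$ it is K\"ahler away from the zero section.

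\begin{proposition}\label{proposition:shrinking}
There are $s_1,\delta>0$, an embedding $N_\delta\subset\tX$ taking $\Sigma$ to $Z$, and a smooth path $\Omega_s$, $0\le s\le s_1$, of closed $2$-forms on $\tX$, such that:
\begin{enumerate}
\item $[\Omega_s]=w_{\lambda-s/\ell}$;
\item $\Omega_s=\varpi_s$ on $N_\delta$;
\item $\Omega_s$ is non-degenerate on $\tX\setminus Z$;
\item $\Omega_{s_1}=\omega^0$.
\end{enumerate}
In particular, $\Omega_s$ is a standard form for $s>0$.
\end{proposition}

\begin{proof}
Put $s_1=\ell(\lambda-\nu_0)$ and $s=(1-\tau)s_1$. Then $[\omega^\tau]=w_{\lambda-s/\ell}-\tau te$, and by (\ref{numerics}) the $\omega^\tau$-area of $Z$ is $s+\tau t$. Apply the symplectic neighbourhood theorem with the parameter $\tau$. After pulling back by an isotopy which starts at the identity, we may assume that $\omega^\tau=\varpi_{s+\tau t}$ on a fixed neighbourhood $N_{\delta'}$ of $Z$.

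Let $f(\rho)$ be non-increasing, equal to $1$ for $\rho\le\delta$ and to $0$ near $\delta'$, where $0<\delta<\delta'$. The form $-d(f\alpha)$ extends over $Z$ as $-\sigma$. It is compactly supported in $N_{\delta'}$ and has fibre integral $1$, so it represents $e$. Define
\[
\Omega_s=\omega^\tau-\tau t\,d(f\alpha).
\]
Properties (1), (2) and (4) are immediate. On $N_{\delta'}\setminus Z$ we have $\Omega_s=d(h\alpha)$, where $h(\rho)=s+\rho+\tau t(1-f(\rho))$. Both $h$ and $h'$ are positive for $\rho>0$. Since $\Omega_s^2=2hh'\,d\rho\wedge\alpha\wedge\sigma$, this proves (3).
\end{proof}

\subsection{The linking disk}

The form $\Omega_0$ lies in the critical class $w_\lambda$, but it degenerates along $Z$. We now make it symplectic by an exact perturbation. The choices of perturbation will form a sphere of dimension $2g-1$.

Let $\cH\subset\Omega^{0,1}(\Sigma,N)$ be the space of harmonic forms, with a Euclidean norm $|\cdot|$. Since $\deg N=-1$, we have $H^0(\Sigma,N)=0$. By Riemann--Roch, $\cH\cong H^1(\Sigma,N)$ has real dimension $2g$.

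Choose an almost complex structure $J_0$ on $\tX$ which is the complex structure of $N$ on $N_\delta$ and is tamed by $\Omega_0$ on $\tX\setminus Z$. Let $\chi(\rho)$ be a cut-off function supported in the interior of $N_\delta$ and equal to $1$ on $N_{\delta/2}$. For $b\in\cH$, let $J_b$ agree with $J_0$ outside $N_\delta$. On $N_\delta$, let its $(1,0)$-forms be spanned by those of $\Sigma$ together with
\[
D\zeta-\chi\,b .
\]
Thus a section $\xi$ of $N$ contained in $N_{\delta/2}$ is $J_b$-holomorphic exactly when $\bar\partial\xi=b$.

\begin{proposition}\label{proposition:deformation}
There are closed $2$-forms $\Omega_{s,b}$ on $\tX$, depending smoothly on $s\ge0$ and $b\in\cH$, with $\Omega_{s,0}=\Omega_s$ and $[\Omega_{s,b}]=w_{\lambda-s/\ell}$, such that $\Omega_{s,b}$ tames $J_b$ for all sufficiently small $(s,b)\ne(0,0)$.
\end{proposition}

\begin{proof}
By Serre duality there is a holomorphic $N^{-1}$-valued $1$-form $\phi_b$ on $\Sigma$, depending real-linearly on $b$, such that $\int_\Sigma\Re(b\wedge\phi_b)=|b|^2$. Hence there is a real $1$-form $\gamma_b$ on $\Sigma$, depending quadratically on $b$, with
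\[
\Re(b\wedge\phi_b)+d\gamma_b=|b|^2\sigma .
\]
Consider the real $1$-form $\theta_b=\Re(\zeta\phi_b)+\gamma_b$ on $N$. For a constant $K$ to be chosen, put
\[
\Omega_{s,b}=\Omega_s+K\,d(\chi\theta_b).
\]

We first work on $N_{\delta/2}$, where $\eta=D\zeta-b$ has type $(1,0)$ for $J_b$. The covariant exterior derivative of $\phi_b$ vanishes, since $\phi_b$ is a holomorphic $1$-form on a curve. Therefore
\begin{align*}
d\theta_b&=\Re(D\zeta\wedge\phi_b)+d\gamma_b=\Re(\eta\wedge\phi_b)+|b|^2\sigma,\\
\tfrac i2\,D\zeta\wedge\overline{D\zeta}&=\tfrac i2\,\eta\wedge\bar\eta+\Re(i\,\eta\wedge\bar b)+\tfrac i2\,b\wedge\bar b .
\end{align*}
The forms $\eta\wedge\phi_b$ and $\eta\wedge\bar b$ have type $(2,0)$, so they vanish on $J_b$-complex lines. There is a constant $C$ such that $\frac i2b\wedge\bar b\ge-C|b|^2\sigma$ on $\Sigma$ for all $b\in\cH$. Take $K=C+1$. By (\ref{model}), on every $J_b$-complex line we have
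\[
\Omega_{s,b}\ \ge\ \tfrac i2\,\eta\wedge\bar\eta+(s+\rho+|b|^2)\,\sigma .
\]
The forms $\frac i2\eta\wedge\bar\eta$ and $\sigma$ are non-negative on such a line, and they do not both vanish on it. So $\Omega_{s,b}$ tames $J_b$ on $N_{\delta/2}$ whenever $(s,b)\neq(0,0)$.

On the compact set $\tX\setminus\operatorname{int}N_{\delta/2}$ the form $\Omega_0$ tames $J_0$. Taming is an open condition, so $\Omega_{s,b}$ tames $J_b$ there for all small $(s,b)$.
\end{proof}

\begin{definition}\label{definition:disk}
Given $0<\mu<\lambda$, choose $\varepsilon>0$ with $\varepsilon^2\le\ell(\lambda-\mu)$, so small that Proposition \ref{proposition:deformation} applies for $|b|\le\varepsilon$ and $s\le\varepsilon^2$. The forms
\begin{equation}\label{diskforms}
\Omega_{\varepsilon^2-|b|^2,\,b},\qquad |b|\le\varepsilon,
\end{equation}
are then standard. Their classes are $w_{\nu(b)}$, where $\nu(b)\in[\mu,\lambda]$ and $\nu(b)=\lambda$ for $|b|=\varepsilon$. By Lemma \ref{lemma:blowdown}(2) they are the blow-ups of a family of balls
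\[
\cD_L:(D^{2g},S^{2g-1})\to(\cE_{[\mu,\lambda]},\cE_\lambda),
\]
which we call a \textit{linking disk} for $L$.
\end{definition}

\section{Kronheimer's invariant for families of balls}\label{section:invariant}

In this section we associate a linking number $Q_L$ to each $L\in\cL$, and evaluate it on the linking disks. We work with the interval of capacities
\[
\cI=\begin{cases}(0,\lambda]&\text{if }a=1,\\ (\lambda-\ell^{-2},\lambda]&\text{if }a\ge2.\end{cases}
\]

\subsection{The moduli spaces}

We use Gromov compactness, positivity of intersections, and the following transversality theorem; see \cite{MS2} and \cite[Chapter 2]{We}. The \textit{index} of a curve of genus $h$ and class $A$ in an almost complex $4$-manifold is $2h-2+2c_1\cdot A$. For a generic family of tamed almost complex structures over an oriented manifold $P$, the simple curves of given genus and class form an oriented manifold, whose dimension is the index plus $\dim P$. The family need not be perturbed on a closed set near which the curves under consideration are already regular.

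By (\ref{numerics}), curves of genus $g$ and class $e_L$ have index $-2g$. The next lemma controls their degenerations.

\begin{lemma}\label{lemma:degenerations}
Let $J$ be a tamed almost complex structure on the blow-up of a ball of capacity $\nu\in\cI$. Let $u$ be a $J$-holomorphic stable map of genus $g$ and class $e_L$. Then $\nu<\lambda$, and one of the following holds:
\begin{enumerate}
\item $u$ is simple and its domain is smooth;
\item there is a simple $J$-holomorphic curve of index at most $-2g-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The area of $u$ is $\ell(\lambda-\nu)$, so $\nu<\lambda$. Let $C_i$ be the simple curves other than $E_J$ which are covered by components of $u$, and let $m_i\ge1$ be their total multiplicities. Write $[C_i]=A_i-r_iE$ with $A_i\in H_2(X)$. Then $\sum m_iA_i=L$, and $r_i=C_i\cdot E_J\ge0$. We claim that there is only one $C_i$, and that $m_i=1$.

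Suppose first that $a=1$. Since $C_i$ has positive area, $\omega\cdot A_i>r_i\nu\ge0$. The numbers $\omega\cdot A_i$ are integers, and $\sum m_i\,\omega\cdot A_i=1$. This proves the claim.

Suppose next that $a\ge2$. The area of $u$ is then less than $1/\ell$, whereas $E_J$ has area $\nu>1/\ell$. So no component covers $E_J$. Hence $\sum m_ir_i=\ell$, and $0\le r_i\le\ell$. The area of $C_i$ is
\[
(\omega\cdot A_i-r_i\lambda)+r_i(\lambda-\nu)\ \in\ (0,1/\ell).
\]
The first summand lies in $\frac1\ell\Z$ and the second lies in $[0,1/\ell)$. So the first summand is zero, and $r_i>0$. Then $r_ia/\ell$ is an integer, and $\gcd(a,\ell)=1$ forces $r_i=\ell$. This proves the claim again.

Thus $u$ has one simple component, of some genus $h\le g$ and class $L-rE$. Its other non-constant components cover $E_J$ with total multiplicity $r-\ell\ge0$. The simple component has index $2h-2-2r$. This is at most $-2g-2$ unless $h=g$ and $r=\ell$. In that case any further components would form trees of constant spheres, which stability forbids. So (1) holds.
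\end{proof}

\subsection{Linking with the discriminant}

The \textit{discriminant} of $L$ consists of the pairs $(\iota,J)$, with $J$ a tamed structure on the blow-up of $\iota$, for which there is a stable map of genus $g$ and class $e_L$. It has expected codimension $2g$, and it contains no ball of capacity $\lambda$.

Let $P$ be a compact oriented $2g$-manifold, and let $f:(P,\partial P)\to(\cE_\cI,\cE_\lambda)$ be a family of balls. Call a family $J_p$ of tamed structures on its blow-ups \textit{regular} if every stable map of genus $g$ and class $e_L$ is simple, has smooth domain, and is a transverse point of the parametrised moduli space. A generic family has no simple curves of index at most $-2g-2$, so it is regular by Lemma \ref{lemma:degenerations}. For a regular family the moduli space is a compact oriented $0$-manifold lying over the interior of $P$. We define
\[
Q_L(f)\in\Z
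\]
to be its signed count of points. This is the linking number of $f|_{\partial P}$ with the discriminant, measured using the filling $f$.

\begin{proposition}\label{proposition:invariant}
The integer $Q_L(f)$ depends only on the oriented bordism class of $f$ in $(\cE_\cI,\cE_\lambda)$. There is a linear map
\[
Q_L:H_{2g}(\cE_\cI,\cE_\lambda;\Q)\to\Q
\]
which takes the value $Q_L(f)$ on $f_*[P]$ whenever $P$ is stably framed.
\end{proposition}

\begin{proof}
Let $W$ be a bordism between two families, each with a regular choice of $J_p$. The part of $\partial W$ outside these two families maps to $\cE_\lambda$. Extend the almost complex structures over $W$, as products near the two ends and generically elsewhere. Since $\dim W=2g+1$, no simple curves of index at most $-2g-2$ occur in the generic region.

By Lemma \ref{lemma:degenerations} and Gromov compactness, the moduli space over $W$ is a compact oriented $1$-manifold. It avoids the part of $W$ which maps to $\cE_\lambda$. So the counts at the two ends agree. Taking $W=P\times[0,1]$ also shows independence of the choices.

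The count is additive under disjoint union, so it defines a homomorphism on framed bordism. After tensoring with $\Q$, framed bordism is isomorphic to singular homology, by the theorems of Pontryagin--Thom and Serre.
\end{proof}

By construction, if $\varphi$ is a symplectomorphism of $(X,\omega)$, then
\begin{equation}\label{naturality}
Q_L(\varphi\circ f)=Q_{\varphi^*L}(f).
\end{equation}

\subsection{Calculations}

\begin{proposition}\label{proposition:diagonal}
Let $\mu\in\cI$ with $\mu<\lambda$. For $L,L'\in\cL$, the linking disks of Definition \ref{definition:disk} satisfy
\[
Q_{L'}(\cD_L)=\begin{cases}\pm1&\text{if }L'=L,\\ 0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
We compute with the structures $J_b$, which are tamed by the forms (\ref{diskforms}). Let $u$ be a $J_b$-holomorphic stable map of genus $g$ and class $e_{L'}$.

If $b\ne0$, then $J_b$ is also tamed by $\Omega_{0,b}$. The class of this form is $w_\lambda$, and $w_\lambda\cdot e_{L'}=0$. So $u$ cannot exist.

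Suppose that $b=0$. The form $\Omega_0$ is non-negative on all $J_0$-complex lines, and positive on those at points outside $Z$. Its integral over $u$ is zero. So the image of $u$ is $Z$, and $e_{L'}$ is a multiple of $e_L$. Comparing coefficients of $E$ shows that $L'=L$ and that $u$ has degree one onto $Z$. Since $Z$ has genus $g$, stability implies that $u$ is the inclusion of $Z$.

It remains to check that $(0,Z)$ is a transverse point. For an embedded curve this can be checked with the normal operator. Near $Z$ the equation for a section $\xi$ of $N$ is $\bar\partial\xi=b$. So the operator, including the variation of the parameter, is
\[
\Omega^0(\Sigma,N)\oplus\cH\to\Omega^{0,1}(\Sigma,N),\qquad(\xi,b)\mapsto\bar\partial\xi-b .
\]
This is an isomorphism, because $H^0(\Sigma,N)=0$ and $\cH$ is a complement to the image of $\bar\partial$. Thus the family is regular. Its moduli space is one point if $L'=L$, and is empty otherwise.
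\end{proof}

When $a=1$ the interval $\cI$ reaches down to zero, and the linking number does not depend on the filling:

\begin{proposition}\label{proposition:closed}
If $a=1$, then $Q_L$ vanishes on the image of
\[
H_{2g}(\cE_{(0,\lambda]};\Q)\to H_{2g}(\cE_{(0,\lambda]},\cE_\lambda;\Q).
\]
\end{proposition}

\begin{proof}
It suffices to show that $Q_L(f)=0$ when $P$ is closed. Fix a linear complex structure $I_0$ compatible with $\omega$. First restrict the family to very small balls. Then linearise each embedding at the centre by rescaling, and retract $Sp(4,\R)$ onto $U(2)$. If the balls are small enough, all these maps remain embeddings. So $f$ is homotopic in $\cE_{(0,\lambda]}$ to a family of round balls for the flat K\"ahler structure $(\omega,I_0)$.

The blow-ups of these balls carry a family of compatible complex structures, each with a holomorphic blow-down map to $(X,I_0)$. A stable map of class $e_L$ would project to a holomorphic cycle of class $L$. Then $L$ would have type $(1,1)$ for $I_0$, and the Hodge index theorem would give
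\[
2k(\ell^2-1)=\omega^2\cdot L^2\le(\omega\cdot L)^2=1 .
\]
This is false. So the moduli space is empty, and $Q_L(f)=0$.
\end{proof}

\section{Infinite-generation results}\label{section:infinite}

All homology groups in this section have rational coefficients.

\subsection{Independence of the linking disks}

\begin{proof}[Proof of Theorem \ref{theorem:critical}]
The hypothesis on $\mu$ implies that $[\mu,\lambda]\subset\cI$. Choose a linking disk $\cD_L$ in $(\cE_{[\mu,\lambda]},\cE_\lambda)$ for each $L$ in the infinite set $\cL$. By Propositions \ref{proposition:invariant} and \ref{proposition:diagonal}, their classes are linearly independent in $H_{2g}(\cE_\cI,\cE_\lambda)$. Hence they are linearly independent in $H_{2g}(\cE_{[\mu,\lambda]},\cE_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:small}]
The pair $(1,2g-1)$ is admissible, and for it $\cI=(0,\lambda]$. Choose linking disks $\cD_L$ in $(\cE_{[\mu,\lambda]},\cE_\lambda)$, and consider their boundaries
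\[
\partial\cD_L:S^{2g-1}\to\cE_\lambda\qquad(L\in\cL).
\]
Restricting $\cD_L$ to $B(\mu)$ gives a null-homotopy of $\partial\cD_L$ in $\cE_\mu$.

Suppose that a finite sum $\sum c_L[\partial\cD_L]$ vanishes in $H_{2g-1}(\cE_\lambda)$. By the exact sequence of the pair, $\sum c_L[\cD_L]\in H_{2g}(\cE_\cI,\cE_\lambda)$ comes from $H_{2g}(\cE_\cI)$. Apply $Q_{L'}$ to it. The result is zero by Proposition \ref{proposition:closed}, and it is $\pm c_{L'}$ by Proposition \ref{proposition:diagonal}. So all the coefficients vanish.
\end{proof}

\subsection{Generic capacities}

\begin{lemma}\label{lemma:interval}
Let $(a,\ell)$ be admissible. Then $\lambda=a/\ell$ is an endpoint of a non-empty open interval such that, for every $\nu$ in it, $H_{2g-1}(\cE_\nu)$ or $H_{2g}(\cE_\nu)$ is infinite-dimensional.
\end{lemma}

\begin{proof}
If $H_{2g}(\cE_\mu)$ is infinite-dimensional for every $\mu\in(\lambda-\ell^{-2},\lambda)$, we take this interval. Otherwise, fix such a $\mu$ for which it is finite-dimensional. Choose a linking disk $\cD$ in $(\cE_{[\mu,\lambda]},\cE_\lambda)$ for the class $L_0$ of (\ref{Lj}). Its boundary is a compact family, so it extends to a family of embeddings of $B(\lambda+\delta)$ for some $\delta>0$.

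Let $\lambda<\nu<\lambda+\delta$. Attach to $\cD$ a collar along which the balls grow from capacity $\lambda$ to capacity $\nu$. This gives a disk $\cD'$ in $(\cE_{[\mu,\nu]},\cE_\nu)$. Restricting each ball to capacity at most $\lambda$ defines a map of pairs
\[
(\cE_{[\mu,\nu]},\cE_\nu)\to(\cE_{[\mu,\lambda]},\cE_\lambda).
\]
For the shear $\varphi$, this map sends $\varphi^{-j}\circ\cD'$ to a disk homotopic to $\varphi^{-j}\circ\cD$. By (\ref{naturality}) and Proposition \ref{proposition:diagonal},
\[
Q_{L_i}(\varphi^{-j}\circ\cD)=Q_{L_{i-j}}(\cD)=\pm\delta_{ij}.
\]
So $H_{2g}(\cE_{[\mu,\nu]},\cE_\nu)$ is infinite-dimensional. The group $H_{2g}(\cE_{[\mu,\nu]})\cong H_{2g}(\cE_\mu)$ is finite-dimensional. The exact sequence of the pair now shows that $H_{2g-1}(\cE_\nu)$ is infinite-dimensional. So we may take the interval $(\lambda,\lambda+\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:generic}]
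For $m\ge3$, let $U_m\subset(0,\sqrt{2k})$ be the union of the intervals given by Lemma \ref{lemma:interval} for all admissible pairs with $\ell\ge m$. This set is open. Its closure contains all the corresponding ratios $a/\ell$, and these are dense, as one sees by taking $\ell$ to be a large prime. So $\bigcap_mU_m$ is residual. If $\nu$ lies in this intersection, then for every $m$ there is a degree $j\ge m$ in which $H_j(\cE_\nu)$ is infinite-dimensional.
\end{proof}

\end{document}
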